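\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\title{Lattices that Force Enumeration Reducibility in Closure Spaces,
with Applications to Subshifts and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeandel proved that the complement of a maximal point $X$ of a quasivariety is
enumeration reducible to $X$. This explains why simple groups, complete
theories and minimal subshifts are decidable once they are recursively
presented. Maximality means that the lattice of points above $X$ has at most
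two elements.

We characterize all the lattices for which the theorem remains true. They
include every lattice with no infinite descending chain. A distributive lattice
qualifies if and only if it is finitely discriminable. If it has moreover a
compact top and a single coatom, this criterion is exact already among binary
subshifts and among finitely generated groups. In particular, there is a
finitely generated, recursively presented group with unsolvable word problem
whose nontrivial normal subgroups form one descending sequence.
\end{abstract}

\section*{Introduction}

A recursively presented simple group has a solvable word problem
\cite{Kuznetsov}, and there are parallel results for complete theories and for
minimal subshifts. Jeandel \cite{Jeandel} found their common form, which needs
no assumption on the presentation. All these objects are maximal points of
closure spaces that he calls \emph{quasivarieties}. His main theorem says that
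a maximal point $X$ satisfies $\overline X\le_e X$. A set with this property is
called \emph{total}.

He also showed that the conclusion cannot be strengthened: every total set is a
maximal point of some quasivariety. What can be improved is the hypothesis. It
concerns only the lattice $L(X)$ of points above $X$, and asks that this lattice
have at most two elements. It is known to be enough that $L(X)$ be finite, or
more generally finitely discriminable \cite{Jeandel}. We determine exactly which
lattices are enough.

\begin{enumerate}
\item A point is total unless it is the intersection of a strictly decreasing
sequence of points. Theorem~\ref{thm:chain} is a more precise statement.
\item A lattice forces totality if and only if its least element can be
separated from the others by a recursively enumerable set of finite systems of
inequalities (Theorem~\ref{thm:exact}). The appeal to computability in this
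criterion cannot be removed (Proposition~\ref{prop:KA}).
\item For distributive lattices, which include those of subshifts and of
theories, the criterion is equivalent to finite discriminability. It is then
exact for recursively presented points as well (Theorem~\ref{thm:dist}).
\item If the distributive lattice has a compact top and a single coatom, the
counterexamples can be taken to be subshifts or finitely generated groups
(Theorem~\ref{thm:concrete}).
\end{enumerate}
One would like the last statement to hold for every lattice of subshifts. We
show that it does not (Theorem~\ref{thm:balanced}).

The first two sections set up the vocabulary. Each of the next four is devoted
to one item of the list. Two proofs are postponed to the appendix.

\subsection*{Related work}

Finite discriminability comes from group theory; see \cite{CGP} and the
references there. Subshifts with finitely many subsystems were treated by Salo
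\cite{Salo}. There are also criteria that refer to the individual object rather
than to its lattice. Jeandel proved that recursively discriminable points are
total. Amir and Hellouin de Menibus \cite{AH} proved that a subshift is total
(they say that it has strong computable type) exactly when it is minimal for a
$\Sigma^0_2$ property. These criteria do not tell which lattices force totality.
On the side of the conclusion, McCarthy \cite{McCarthy} showed that Jeandel's
theorem is sharp already for minimal subshifts.

Chain conditions on the congruences of recursively enumerable algebras were
studied by Baur \cite{Baur} and Kasymov \cite{Kas1,Kas2}. For such algebras, the
sufficiency of the descending chain condition and the insufficiency of the
ascending one belong to this line of work, and we do not claim them. Talambutsa
\cite{Talambutsa} recently gave presentations of just infinite groups with
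unsolvable word problem; they necessarily have infinitely many generators. We
know of no earlier classification of the lattices, nor of its realization by
subshifts and finitely generated groups.

Several of our tools are borrowed. The finite extension argument in
Theorem~\ref{thm:exact} is that of Ash, Knight, Manasse and Slaman \cite{AKMS}
and Chisholm \cite{Chisholm}, in a positive form as in \cite{CMR}.
Proposition~\ref{prop:injury} follows the method of Ash and Nerode \cite{AN}.
The approximation of distributive semilattices by finite ones is classical
\cite{Pudlak,GW}, as is the passage from Bratteli diagrams to systems with one
minimal set \cite{HPS}. Our groups are the alternating full groups of Matui
\cite{Matui} and Nekrashevych \cite{Nek}. Theorem~\ref{thm:balanced} is an
analogue of Miller's theorem on arcs \cite{Miller}.

\section{Definitions}

\subsection{Quasivarieties}

We write r.e.\ for recursively enumerable. Let $I$ be an infinite recursive set,
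and consider an r.e.\ set of rules $F\to i$, where $F\subseteq I$ is finite and
$i\in I$. The subsets of $I$ closed under the rules are the \emph{points} of a
\emph{quasivariety}. The least point containing $Y$ is written ${\cal C}(Y)$,
and $\overline X=I\setminus X$.

An \emph{enumeration operator} is an r.e.\ set $\Gamma$ of pairs $(n,E)$ with
$E$ finite. We put $\Gamma(B)=\{n:\exists E\subseteq B,\ (n,E)\in\Gamma\}$, and
we write $A\le_e B$ if $A=\Gamma(B)$ for some $\Gamma$. We use two known facts.

\begin{fact}[\cite{Jeandel}]\label{fact:clo}
In each quasivariety, ${\cal C}$ is an enumeration operator. In particular, a
point is recursively presented if and only if it is r.e.
\end{fact}

\begin{fact}[Selman \cite{Selman}]\label{fact:selman}
$A\le_e B$ if and only if $A$ is r.e.\ in every oracle in which $B$ is r.e.
\end{fact}

Thus a total set which is r.e.\ in an oracle $T$ is recursive in $T$.

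\subsection{The lattice above a point}

A \emph{semilattice} will always be a countable join-semilattice with a least
element $0$. Homomorphisms preserve $\vee$ and $0$, and subsemilattices contain
$0$. An \emph{ideal} is a nonempty subset closed downwards and under $\vee$. We
identify an element with the ideal that it generates.

Let $X$ be a point and $L(X)$ the lattice of points containing $X$. For finite
$F\subseteq I$ put $[F]={\cal C}(X\cup F)$. These points form a semilattice
$K(X)$ with zero $X$. It consists of the compact elements of $L(X)$, and $L(X)$
is isomorphic to its lattice of ideals. So $K(X)$ and $L(X)$ determine each
other, and we work with the former.

\begin{definition}
A semilattice $K$ is \emph{Kuznetsov} if every point $X$ of every quasivariety
with $K(X)\cong K$ is total.

It is \emph{finitely discriminable} if there are finitely many nonzero elements
such that every nonzero element lies above one of them.
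\end{definition}

In this language, Jeandel proved that the two-element semilattice, and more
generally every finitely discriminable one, is Kuznetsov.

An \emph{inequality} is a formal expression $v_i\le\bigvee_{j\in F}v_j$, with
$F$ finite and possibly empty. A \emph{numbering} of $K$ is a surjection
$\nu:\NN\to K$. Its \emph{diagram} $\Delta_\nu$ is the set of inequalities that
are true when $v_i=\nu(i)$ for all $i$. We put $Z_\nu=\nu^{-1}(0)$. By
Fact~\ref{fact:clo}, the map $F\mapsto[F]$ is a numbering of $K(X)$ whose
diagram is enumeration reducible to $X$.

\section{Examples}

\subsection{Subshifts and groups}

A subshift $S\subseteq\Sigma^\ZZ$ is seen as the point $X$ of its forbidden
words. Then $L(X)$ is the lattice of subshifts of $S$ under reverse inclusion.
Equivalently, it is the lattice of open invariant subsets of $S$, so it is
distributive.

A finitely generated group is seen as the point $X$ of the words equal to $1$.
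Then $L(X)$ is its lattice of normal subgroups.

In both cases we call the object total if $X$ is, and we call $K(X)$ its
semilattice.

\subsection{Arbitrary semilattices}

Every semilattice is of the form $K(X)$. This is not quite obvious, since the
rules must be r.e.\ while the semilattice may be very complicated. We store the
missing information in the point itself.

\begin{proposition}\label{prop:real}
Let $\nu$ be a numbering of $K$ whose diagram is r.e.\ in an oracle $T$. There
is a point $X$ of some quasivariety such that $K(X)\cong K$, $X$ is r.e.\ in
$T$, and $Z_\nu$ is many-one reducible to $X$.
\end{proposition}

\begin{proof}
View $T$ as a binary sequence. Choose an r.e.\ set $W$ of triples
$(\sigma,i,F)$ such that $\nu(i)\le\bigvee\nu(F)$ if and only if
$(\sigma,i,F)\in W$ for some prefix $\sigma$ of $T$. Let $I$ consist of $\NN$
and of symbols $g(i,n,b)$, for $i,n\in\NN$ and $b\in\{0,1\}$. The rules are
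\begin{enumerate}
\item[(a)] $\{i\}\to g(i,n,b)$;
\item[(b)] $\{g(i,n,0),g(i,n,1)\}\to i$;
\item[(c)] $F\cup\{g(i,n,\sigma(n)):n<|\sigma|\}\to i$, for $(\sigma,i,F)\in W$.
\end{enumerate}
Extend $\nu$ to $\mu:I\to K$ by giving $g(i,n,b)$ the value $0$ if $b=T(n)$, and
the value $\nu(i)$ otherwise. In each rule, the value of the conclusion is below
the join of the values of the premises. For (c), this follows from the choice of
$W$ if $\sigma$ is a prefix of $T$; if it is not, some premise has value
$\nu(i)$. Hence $\mu^{-1}(J)$ is a point for each ideal $J$. Put
$X=\mu^{-1}(0)$.

Let $Y\supseteq X$ be a point. It contains every $g(i,n,T(n))$. By (c),
$Y\cap\NN$ is closed under the inequalities of $\Delta_\nu$, so it equals
$\nu^{-1}(J)$ for an ideal $J$. By (a) and (b), $Y$ contains $g(i,n,1-T(n))$
exactly when it contains $i$. So $Y=\mu^{-1}(J)$, and $K(X)\cong K$. Finally,
$X\cap\NN=Z_\nu$, and $g(i,n,b)\in X$ if and only if $b=T(n)$ or $i\in Z_\nu$.
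\end{proof}

\section{Chain conditions}

A sequence in a semilattice is \emph{independent} if no term lies below a join
of finitely many other terms. It \emph{tends to $0$} if the ideals generated by
its tails have intersection $\{0\}$.

\begin{theorem}\label{thm:chain}
Let $X$ be a point which is not total. Then $K(X)$ contains an infinite sequence
of nonzero elements that tends to $0$ and is either strictly decreasing or
independent.
\end{theorem}

The proof for maximal points adds an axiom to $X$ and waits for one fixed false
statement to follow. We wait instead for a false \emph{implication} to become
true.

\begin{definition}
A \emph{finite test} for $K$ is a finite set of pairs $(a_j,b_j)$ with
$a_j\not\le b_j$, such that for each $x\ne0$ there is $j$ with
$a_j\le b_j\vee x$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $K=K(X)$ had a finite test, then $i\notin X$ would be equivalent to
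$\exists j\ a_j\le b_j\vee[\{i\}]$, and $X$ would be total. So it has none.
Hence for each finite $Q\subseteq K$ there is $x\neq0$ such that
\begin{equation}\label{eq:inj}
a\le b\vee x\ \Longrightarrow\ a\le b\qquad(a,b\in Q).
\end{equation}

Write $K=\{k_0,k_1,\dots\}$. Inductively, let $Q_n$ be the finite subsemilattice
generated by $k_0,\dots,k_n,x_0,\dots,x_{n-1}$, and choose $x_n\ne0$ satisfying
\eqref{eq:inj} for $Q_n$. Removing $x_m,x_{m-1},\dots,x_n$ in this order, we get
\begin{equation}\label{eq:tail}
a\le b\vee x_n\vee\dots\vee x_m\ \Longrightarrow\ a\le b
\qquad(a,b\in Q_n,\ m\ge n).
\end{equation}
Let $J_n$ be the ideal generated by $\{x_m:m\ge n\}$. Taking $b=0$ gives
$J_n\cap Q_n=\{0\}$. Thus $\bigcap_nJ_n=\{0\}$ and
$x_n\in J_n\setminus J_{n+1}$. If all the $J_n$ are principal, their generators
form the required decreasing sequence.

Otherwise some $J_n$ is not principal. We can then choose
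$n=n_0<n_1<\cdots$ with $x_{n_j}\not\le\bigvee_{i<j}x_{n_i}$. Indeed, if no
choice of $n_j$ were possible, $J_n$ would be generated by
$x_n,x_{n+1},\dots,x_{n_{j-1}}$. Suppose that $x_{n_j}$ lies below a join of
other terms of this subsequence. By \eqref{eq:tail} for $Q_{n_j+1}$, the later
terms can be removed, contrary to the choice of $n_j$. So the subsequence is
independent, and it tends to $0$.
\end{proof}

\begin{corollary}\label{cor:chain}
A point $X$ is total in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is not the intersection of a strictly decreasing sequence of
points. This holds when $L(X)$ satisfies the descending chain condition.
\item[(b)] $K(X)$ has no infinite strictly decreasing sequence and no infinite
independent sequence.
\end{enumerate}
\end{corollary}

Case (a) includes all finitely discriminable points. Case (b) applies for
instance to the semilattice of finite intervals of $\NN$, where (a) fails.

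\begin{example}
A finitely generated group with the minimal condition on normal subgroups is
total. If it is recursively presented, its word problem is solvable.
\end{example}

\begin{example}
Let $K$ consist of $0$, a top, and infinitely many atoms. It is Kuznetsov by
(a). Let $\nu$ map an infinite set $N$ with no infinite r.e.\ subset bijectively
onto $K\setminus\{0\}$, and map $\NN\setminus N$ to $0$. Take the point $X$ of
Proposition~\ref{prop:real}. A discriminator for $X$, in the sense of
\cite{Jeandel}, is a subset of $\overline X$ that meets every larger point.
Replacing each $g(i,n,b)$ by $i$ turns it into an infinite subset of $N$. So $X$
is not even recursively discriminable.
\end{example}

\section{Discriminating systems}

To get an exact criterion, we allow infinitely many tests, and tests with
unknowns. A \emph{system} is a finite set of inequalities.

\begin{definition}
Fix parameters $\bar c=(c_0,\dots,c_{k-1})$ in $K$. A system is \emph{solvable
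modulo} $x\in K$ if there are $y_i\in K$, with $y_i=c_i$ for $i<k$, such that
$y_i\le x\vee\bigvee_{j\in F}y_j$ for each of its inequalities
$v_i\le\bigvee_{j\in F}v_j$.

A set $D$ of systems \emph{discriminates} $K$ over $\bar c$ if no system of $D$
is solvable modulo $0$, while for each $x\ne0$ some system of $D$ is solvable
modulo $x$.
\end{definition}

This notion depends only on the isomorphism type of $K$.

\begin{theorem}\label{thm:exact}
A semilattice is Kuznetsov if and only if some r.e.\ set of systems
discriminates it over some finite tuple of parameters.
\end{theorem}

\begin{proof}
Suppose that $D$ discriminates $K(X)$. Then $i\notin X$ if and only if some
system of $D$ is solvable modulo $[\{i\}]$. Parameters and solutions are named
by finite subsets of $I$, and true inequalities are enumerated from $X$. Hence
\begin{equation}\label{eq:D}
\overline X\le_e D\oplus X ,
\end{equation}
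and $X$ is total if $D$ is r.e.

Conversely, suppose that no r.e.\ set discriminates $K$ over any tuple. We build
by finite extensions a numbering $\nu$ with
$\overline{Z_\nu}\not\le_e\Delta_\nu$. Let $\bar c=(\nu(0),\dots,\nu(k-1))$ be
the part built so far, and let $\Gamma$ be the next enumeration operator. The set
\[
D=\{E\cup\{v_n\le0\}:(n,E)\in\Gamma\}
\]
is r.e., so it does not discriminate $K$ over $\bar c$. There are two cases.
\begin{itemize}
\item Some system $E\cup\{v_n\le 0\}$ with $(n,E)\in\Gamma$ is solvable modulo
$0$. Extend $\bar c$ so as to agree with a solution. This ensures
$n\in\Gamma(\Delta_\nu)\cap Z_\nu$.
\item There is $x\neq0$ modulo which no system of $D$ is solvable. Put
$\nu(k)=x$, so that $k\notin Z_\nu$. If we had $(k,E)\in\Gamma$ with
$E\subseteq\Delta_\nu$, then $\nu$ would solve $E\cup\{v_k\le0\}$ modulo $x$. So
$k\notin\Gamma(\Delta_\nu)$.
\end{itemize}
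In both cases $\Gamma(\Delta_\nu)\ne\overline{Z_\nu}$. Between two such steps we
append the next element of $K$, so that $\nu$ is onto.

By Fact~\ref{fact:selman}, there is an oracle $T$ in which $\Delta_\nu$ is r.e.\
and $\overline{Z_\nu}$ is not. Proposition~\ref{prop:real} gives a point $X$
with $K(X)\cong K$ which is r.e.\ in $T$ and not recursive in $T$. It is not
total.
\end{proof}

One might hope that the words ``r.e.'' could be dropped, leaving a purely
algebraic criterion. They cannot. The following is proved in the appendix.

\begin{proposition}\label{prop:KA}
For each $A\subseteq\NN$ there is a semilattice $K_A$ which is discriminated by
some set of systems, and which is Kuznetsov if and only if $A$ is total.
\end{proposition}

\section{Distributive lattices}

We call a semilattice \emph{distributive} if its lattice of ideals is. Here the
criterion does become algebraic.

\begin{theorem}\label{thm:dist}
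A distributive semilattice $K$ is Kuznetsov if and only if it is finitely
discriminable.

Moreover, suppose that $K$ is not finitely discriminable and has a numbering
with r.e.\ diagram. Then $K\cong K(X)$ for a recursively presented, nonrecursive
point $X$.
\end{theorem}

The extra assumption in the second part is necessary, since it holds whenever
$K$ is the semilattice of a recursively presented point. The idea of the proof
is that we can always kill some nonzero element without disturbing a given
finite set.

\begin{lemma}\label{lem:u}
Let $Q$ be a finite subsemilattice of a distributive semilattice $K$, and let
$Q^-$ be $Q$ without its largest element. There are $u_b\in K$, for $b\in Q^-$,
such that
\[
a=\bigvee\{u_b:b\in Q^-,\ a\not\le b\}\qquad\text{for all }a\in Q.
\]
\end{lemma}

\begin{proof}
In the lattice of ideals, put $M_b=\bigwedge\{a\in Q:a\not\le b\}$. Fix
$a\in Q$, and let $b$ range over the elements of $Q^-$ with $a\not\le b$.
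Clearly $\bigvee_bM_b\le a$. By distributivity, $\bigvee_bM_b$ is the meet of
the elements $s_\chi=\bigvee_b\chi(b)$, where $\chi$ chooses for each such $b$
an element $\chi(b)\in Q$ with $\chi(b)\not\le b$. We have $a\le s_\chi$, for
otherwise $s_\chi$ would be one of these $b$ and would satisfy
$\chi(s_\chi)\le s_\chi$.

So $a=\bigvee_bM_b$, and therefore $a=\bigvee_bu_{a,b}$ for some
$u_{a,b}\in M_b$. Take $u_b=\bigvee_{a\not\le b}u_{a,b}$, which is still in
$M_b$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $K$ be distributive and not finitely discriminable. For each finite
$Q\subseteq K$ there are $x\ne0$ and a homomorphism $h:K\to K$ with finite image
such that $h(x)=0$ and $h$ fixes $Q$ pointwise.
\end{lemma}

\begin{proof}
We first show that $K$ has no finite test. Suppose that the pairs $(a_j,b_j)$
form one. Let $P_j$ be an ideal maximal among those that contain $b_j$ and not
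$a_j$. Then $\bigcap_jP_j=\{0\}$. Discard indices until none is superfluous in
this intersection, and put $R_j=\bigcap_{i\ne j}P_i$ (the empty intersection
being $K$). Thus $R_j\ne0$ and $R_j\wedge P_j=0$.

By maximality, $a_j\le P_j\vee R_j$. Since $a_j\notin P_j$, distributivity gives
$a_j\wedge R_j\ne0$. Choose a nonzero $d_j\in R_j$ with $d_j\le a_j$. Any
$x\neq0$ lies outside some $P_j$, and then $d_j\le a_j\le P_j\vee x$. As
$d_j\wedge P_j=0$, distributivity gives $d_j\le x$. So $K$ is finitely
discriminable, a contradiction.

We may assume that $Q$ is a subsemilattice. Since there is no finite test, some
$x\ne0$ satisfies \eqref{eq:inj}. With the elements of Lemma~\ref{lem:u}, put
\[
h(y)=\bigvee\{u_b:b\in Q^-,\ y\not\le b\vee x\}.
\]
This is a homomorphism with finite image, and $h(x)=0$. It fixes $Q$ by
\eqref{eq:inj}.
\end{proof}

\begin{proposition}\label{prop:injury}
Let $K$ be distributive and not finitely discriminable, and let $\nu$ be a
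numbering of $K$ whose diagram is r.e.\ in $T$. There is a numbering $\nu'$ of
$K$ whose diagram is r.e.\ in $T$ and such that $Z_{\nu'}$ is not recursive in
$T$.
\end{proposition}

\begin{proof}
The construction is recursive in $T$. Let $W_0,W_1,\dots$ be the sets r.e.\ in
$T$. We shall have $\nu'=\nu\circ f$, where $f$ is a pointwise limit of finite
sequences $f_s$. An inequality is \emph{confirmed under $g$ at stage $s$} if,
after each $v_i$ is replaced by $v_{g(i)}$, it is enumerated in $\Delta_\nu$
within $s$ steps.

At stage $s$ we have a sequence $f_s$ of length $l_s$ which takes all the values
$0,\dots,s-1$. We also have a system $E_s$ in the variables $v_i$, $i<l_s$,
which is true under $\nu\circ f_s$. Both are empty at stage $0$. For $e<s$, let
$r_s(e)$ be the least $r\ge e$ such that the first $r$ terms of $f_s$ include
$0,\dots,e-1$.

Say that $e<s$ \emph{needs attention} if it has never acted and there are
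\begin{itemize}
\item an $n<l_s$ enumerated in $W_e$ within $s$ steps, and
\item a map $g:[0,l_s)\to[0,s]$ that agrees with $f_s$ below $r_s(e)$,
\end{itemize}
such that all of $E_s\cup\{v_n\le0\}$ is confirmed under $g$ at stage $s$. The
least such $e$, if there is one, \emph{acts}: it replaces $f_s$ by $g$ and adds
$v_n\le0$ to the system. In any case, we then append $0,\dots,s$ to the sequence
to get $f_{s+1}$. We get $E_{s+1}$ by adding all inequalities in the variables
$v_i$, $i<l_{s+1}$, that are confirmed under $f_{s+1}$ at stage $s$.

Each $e$ acts at most once. When $s>e$ and no $e'<e$ acts any more, $r_s(e)$ and
the first $r_s(e)$ terms of $f_s$ remain constant. So $f=\lim f_s$ exists and is
onto. An inequality of $E_s$ is true under $\nu\circ f_t$ for all $t\ge s$,
hence under $\nu'$. Conversely, an inequality true under $\nu'$ is eventually
confirmed and added. Thus $\Delta_{\nu'}=\bigcup_sE_s$ is r.e.\ in $T$.

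Suppose that $W_e=\overline{Z_{\nu'}}$. Then $e$ never acts, since acting puts
an element of $W_e$ into $Z_{\nu'}$. Let $r=\lim_s r_s(e)$, and apply
Lemma~\ref{lem:retract} to $\{\nu'(i):i<r\}$ to get $x$ and $h$. Choose $n$ with
$\nu'(n)=x$; then $n\in W_e$. Fix a $\nu$-number for each element of the image
of $h$. For large $s$, define $g(i)=f_s(i)$ if $i<r$, and otherwise let $g(i)$
be the chosen number of $h(\nu(f_s(i)))$.

Then $\nu\circ g=h\circ\nu\circ f_s$, so $E_s\cup\{v_n\le0\}$ is true under
$\nu\circ g$. The values of $g$ lie in a finite set that does not depend on $s$.
All true inequalities between these finitely many numbers are eventually
enumerated. So $e$ needs attention at all large stages and must act, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
A finitely discriminable semilattice is Kuznetsov by Corollary~\ref{cor:chain}.
If $K$ is not finitely discriminable, take any numbering and an oracle $T$ in
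which its diagram is r.e. Propositions~\ref{prop:injury} and~\ref{prop:real}
give a point with semilattice $K$ which is r.e.\ in $T$ and not recursive in
$T$. For the second part, take $T=\emptyset$.
\end{proof}

It follows that Corollary~\ref{cor:chain}(b) is the weakest sufficient condition
that passes to subsemilattices.

\begin{corollary}
All subsemilattices of $K$ are Kuznetsov if and only if $K$ has no infinite
strictly decreasing sequence and no infinite independent sequence.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{cor:chain}(b). For the other, such a sequence
generates either a chain $c_0>c_1>\dots>0$ or a copy of the semilattice of
finite subsets of $\NN$. Both are distributive and not finitely discriminable.
\end{proof}

\section{Subshifts and groups}

So far our counterexamples live in quasivarieties built for the purpose. We now
look for them among subshifts and groups.

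\begin{definition}
A semilattice is \emph{local} if it has a largest element $1\ne0$, and
$a\vee b=1$ implies $a=1$ or $b=1$.
\end{definition}

A subshift has a local semilattice when it contains exactly one nonempty minimal
subshift. A finitely generated group has one when it has exactly one maximal
normal subgroup.

\begin{theorem}\label{thm:concrete}
For a local distributive semilattice $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is finitely discriminable.
\item Every binary subshift with semilattice $K$ is total.
\item Every finitely generated group with semilattice $K$ is total.
\end{enumerate}
If they fail and $K$ has a numbering with r.e.\ diagram, the counterexamples can
be chosen recursively presented.
\end{theorem}

The chain $c_0>c_1>\dots>0$ gives the following.

\begin{corollary}\label{cor:examples}
There is a finitely generated, recursively presented group $G$ with unsolvable
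word problem whose nontrivial normal subgroups form a sequence
$G=N_0>N_1>\cdots$.

There is an effectively closed binary subshift with nonrecursive language whose
proper subshifts form a sequence
$\emptyset=S_0\subsetneq S_1\subsetneq\cdots$.
\end{corollary}

Every proper quotient of this group has a solvable word problem, by
Corollary~\ref{cor:chain}.

Theorem~\ref{thm:concrete} is proved exactly as Theorem~\ref{thm:dist}, with the
next statement in place of Proposition~\ref{prop:real}.

\begin{proposition}\label{prop:concrete}
Let $\nu$ be a numbering of a local distributive semilattice $K$, with diagram
r.e.\ in $T$. There are a binary subshift and a finitely generated group whose
points $X$ both satisfy the following: $K(X)\cong K$, $X$ is r.e.\ in $T$, and
if $X$ is recursive in $T$ then so is $Z_\nu$.
\end{proposition}

We construct the subshift here. The group is derived from it in the appendix.

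\begin{proof}[Proof for subshifts]
\emph{The alphabets.} We construct, recursively in $T$, finite alphabets $A_n$,
each with two distinguished letters $p\neq q$. Each letter has a value in $K$,
given by a $\nu$-number, and $\val(B)$ is the join of the values of the letters
of $B$. We also construct sets $B_n\subseteq A_{n+1}$ and maps $\phi$ from $A_n$
to the subsets of $A_{n+1}$, which we extend to sets of letters by unions. We
require:
\begin{enumerate}
\item[(D1)] $p,q\in A_n$ have value $1$, and $\phi(p)=\phi(q)=A_{n+1}$;
\item[(D2)] $\val(\phi(a))=\val(a)$ for all $a\in A_n$;
\item[(D3)] $\val(B_n)=\nu(n)$;
\item[(D4)] if $B,B'\subseteq A_n$ and $\val(B)\le\val(B')$, then
$\phi^k(B)\subseteq\phi^k(B')$ for some $k$.
\end{enumerate}
Start with $A_0=\{p,q\}$. Given $A_n$, list the pairs $B,B'\subseteq A_m$,
$m\le n$, for which $n$ steps of the enumeration of $\Delta_\nu$ show that
$\val(B)\le\val(B')$. Search for $A_{n+1}$, $\phi$ and $B_n$ that satisfy
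(D1)--(D3), and satisfy $\phi^{n+1-m}(B)\subseteq\phi^{n+1-m}(B')$ for every
listed pair. These conditions are r.e.\ in $T$, and they ensure (D4).

To see that the search succeeds, let $Q$ be generated by $\nu(n)$ and the values
of the letters of $A_n$. Take $Q^-$ as an alphabet, giving the letter $b$ the
value $u_b$ of Lemma~\ref{lem:u}. For $y\in Q$ let
$\pi(y)=\{b:y\not\le b\}$. Then $\pi$ turns joins into unions,
$\val(\pi(y))=y$, and $\pi(1)$ is the whole alphabet. Since $K$ is local, some
letter $p$ has value $1$. Add a copy $q$ of it, which belongs to $\pi(y)$
exactly when $p$ does. Now put $\phi(a)=\pi(\val(a))$ and $B_n=\pi(\nu(n))$. For
$B\subseteq A_m$ we have $\phi^{n+1-m}(B)=\pi(\val(B))$, so all conditions hold.

\smallskip
\emph{The words.} For each $b\in A_{n+1}$ choose a word $x_1\cdots x_t$ over
$A_n$ that uses exactly the letters $a$ with $b\in\phi(a)$, each an even number
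of times. These letters include $p$ and $q$. By padding with them, we make the
chosen words distinct and of the same length $t$. Put
\[
\sigma(b)=p\,q\,q\;p\,x_1\;p\,x_2\cdots p\,x_t\;p .
\]
Every letter occurs in $\sigma(b)$ an even number of times. Define $w^0_a=a$,
and obtain $w^{n+1}_b$ from $\sigma(b)$ by replacing each letter $a$ by $w^n_a$.
These \emph{$n$-blocks} $w^n_a$ have a common length $\ell_n$, with
$\ell_{n+1}\ge4\ell_n$.

In a concatenation of words $\sigma(b)$, the factor $qq$ occurs only at
positions $2$ and $3$ of these words. By induction, the $n$-blocks are distinct,
and an $n$-block occurs in a concatenation of $n$-blocks only as one of the
terms.

Let $S\subseteq\{p,q\}^\ZZ$ be the set of sequences that are concatenations of
$n$-blocks for every $n$. It is a nonempty subshift. It is defined by
forbidding, for each $n$, the words that occur in no such concatenation. So its
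point $X$ is r.e.\ in $T$.

\smallskip
\emph{The lattice.} Let $O(u)$ be the set of sequences of $S$ in which the word
$u$ occurs. Then $K(X)$ is the semilattice of finite unions of sets $O(u)$. For
$B\subseteq A_n$ put $O(B)=\bigcup_{a\in B}O(w^n_a)$. By construction
$O(B)=O(\phi(B))$, and $O(\{p\})=S$.

Let $|u|\le\ell_n$. An occurrence of $u$ lies either inside an $(n+1)$-block, or
inside the word $w^n_pw^n_p$ that surrounds each boundary between
$(n+1)$-blocks. If $u$ is a factor of $w^n_pw^n_p$, then $O(u)=S$. Otherwise
$O(u)=O(B)$, where $B$ is the set of $b\in A_{n+1}$ such that $u$ is a factor of
$w^{n+1}_b$. So $K(X)$ consists of the sets $O(B)$.

We claim that $O(B)\subseteq O(B')$ if and only if $\val(B)\le\val(B')$. By (D2)
we may assume $B,B'\subseteq A_n$. One direction is (D4). For the other, suppose
$\val(B)\not\le\val(B')$. By (D2), there is for each $k$ a letter
$b_k\in\phi^k(B)\setminus\phi^k(B')$. The periodic repetition of
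$w^{n+k}_{b_k}$ contains an $n$-block from $B$ and none from $B'$. Shift it so
that a block from $B$ starts at the origin. Any limit point of these sequences,
as $k\to\infty$, lies in $O(B)\setminus O(B')$.

With (D3), the claim gives $K(X)\cong K$. Moreover, $\nu(n)=0$ if and only if
all the words $w^{n+1}_a$, $a\in B_n$, are forbidden. So $Z_\nu$ is recursive in
$X\oplus T$.
\end{proof}

It is natural to expect that locality is only an artifact of the construction.
This is false. For subshifts, connectedness provides a test that an abstract
closure space does not have.

A binary sequence is \emph{balanced} if the numbers of $1$'s in any two of its
factors of equal length differ by at most one. Let $S_{\rm bal}$ be the subshift
of all bi-infinite balanced sequences.

\begin{theorem}\label{thm:balanced}
The semilattice of $S_{\rm bal}$ is not finitely discriminable, hence not
Kuznetsov. However, every subshift $S\subseteq\Sigma^\ZZ$ with this semilattice
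is total.
\end{theorem}

\begin{proof}
We use the following classical facts \cite{MH,Lothaire}. The frequency of $1$,
or \emph{slope}, is a continuous invariant map from $S_{\rm bal}$ onto $[0,1]$.
Each fibre contains exactly one minimal subshift. The fibres of irrational slope
are minimal, and every word of $S_{\rm bal}$ occurs in one of them.

Any finite set of words of $S_{\rm bal}$ therefore occurs in a finite union of
fibres, which is a proper subshift. This proves the first assertion.

The minimal subshifts $M_0=\{0^\ZZ\}$ and $M_1=\{1^\ZZ\}$ are each obtained by
forbidding finitely many words. Furthermore:
\begin{enumerate}
\item[(i)] $S_{\rm bal}$ is not a disjoint union of two nonempty subshifts.
Otherwise no fibre would meet both, and their slopes would partition $[0,1]$
into two nonempty closed sets.
\item[(ii)] A proper subshift containing $M_0\cup M_1$ is a disjoint union of
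subshifts $Y_0\supseteq M_0$ and $Y_1\supseteq M_1$. Indeed it omits a word,
hence a whole fibre of irrational slope.
\end{enumerate}
All these statements depend only on the lattice. So they hold in $S$, for two
distinct minimal subshifts that we still call $M_0$ and $M_1$. Let $X$ be the
point of $S$. The forbidden words of $M_i$ are enumerated from $X$ by
Fact~\ref{fact:clo}. Since $M_i$ is total, so is its language.

For $W\subseteq\Sigma^{n+1}$, let $G_W$ be the undirected graph on $\Sigma^n$ in
which each word of $\Sigma^{n+1}\setminus W$ joins its prefix to its suffix. We
claim that $u\notin X$ if and only if there are $n$, a set
$W\subseteq{\cal C}(X\cup\{u\})\cap\Sigma^{n+1}$, and words of length $n$ of
$M_0$ and of $M_1$ that lie in different components of $G_W$. This condition is
enumerated from $X$, so the claim proves the theorem.

If $u\in X$, each sequence of $S$ is a path in $G_W$, and the condition would
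contradict (i). If $u\notin X$, forbidding $u$ gives a proper subshift $S'$ of
$S$. Let $W$ be the set of all words of length $n+1$ forbidden in $S'$, with $n$
large. If $S'$ contains $M_0\cup M_1$, the subshifts $Y_0,Y_1$ of (ii) share no
word of length $n$, and no edge joins a word of one to a word of the other.
Otherwise, some word of $M_0$ or $M_1$ is an isolated vertex, and it is not a
word of the other. The condition holds in both cases.
\end{proof}

\section*{Conclusion}

In Jeandel's theorem, maximality can be replaced by discrimination by an r.e.\
set of systems, and by no weaker property of the lattice. The descending chain
condition is a convenient special case. For distributive lattices the exact
condition is finite discriminability. For those that are also local, restricting
to subshifts or to finitely generated groups gains nothing.

\section*{Open Questions}

Our criterion concerns all points of all quasivarieties. For recursively
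presented points we have proved it exact only in the distributive case, and for
subshifts and groups only in the local distributive case.
Theorem~\ref{thm:balanced} shows that the answer for general subshifts is
different, and we do not know what it is.

The group of Corollary~\ref{cor:examples} is only shown to be recursively
presented. Can it be finitely presented? Can the subshift be replaced by a
two-dimensional subshift of finite type?

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:KA}}

Let $I$ consist of symbols $e_n,f_n$ for $n\in\NN$, and of seven special symbols
$s_0,s_1,t_0,t_1,g,d,z$. The indices of $s$ and $t$ are read modulo $2$. The
rules are
\[
\{f_n\}\to z,\qquad \{t_n\}\to f_n,\qquad \{f_n,s_n\}\to f_{n+1},\qquad
\{e_n,f_n,g\}\to d .
\]
The set $X_A=\{e_n:n\in A\}$ is a point; put $K_A=K(X_A)$. Write $[c]$ for
$[\{c\}]$. As parameters, take $y_0=[f_0]$ and the $[c]$ with $c$ special. Let
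$\Sigma_n$ be the following system in the unknowns $y_1,\dots,y_n$:
\[
y_{k+1}\le y_k\vee[s_k],\quad y_{k+1}\le[t_{k+1}]\quad(k<n),
\qquad [d]\le y_n\vee[g].
\]
From the rules,
\[
([f_k]\vee[s_k])\cap[t_{k+1}]=X_A\cup\{f_{k+1},z\}=[f_{k+1}].
\]
So the largest solution of the first two families of inequalities is
$y_k=[f_k]$. Hence $\Sigma_n$ is solvable modulo $0$ if and only if $n\in A$,
and it is solvable modulo any $x$ that contains $e_n$. Every nonzero $x$
contains a special symbol or some $e_n$ with $n\notin A$. Thus $K_A$ is
discriminated by the set $D$ made of the $\Sigma_n$ with $n\notin A$ and of the
seven systems $\{[c]\le0\}$.

If $K_A$ is Kuznetsov, then $X_A$ is total, and so is $A$. Conversely, let $A$
be total and $K(X)\cong K_A$. The set of $n$ for which $\Sigma_n$ is solvable
modulo $0$ is enumerated from $X$. So $D\le_e\overline A\le_eA\le_eX$, and $X$
is total by \eqref{eq:D}.\qed

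\subsection{Proof of Proposition~\ref{prop:concrete} for groups}

Let $S$ be the subshift constructed in Section~6, and let $\tau$ be the shift
map. The decomposition into $n$-blocks is unique, so a period of a sequence of
$S$ would be divisible by every $\ell_n$. Hence $S$ has no periodic point. A
word that occurs in a sequence of $S$ occurs there at least twice, because it
lies in some $w^n_pw^n_p$ or in a block, and blocks are repeated. So $S$ has no
isolated point, and it is a Cantor set.

Consider the homeomorphisms of $S$ of the form $g(y)=\tau^{\kappa(y)}y$, with
$\kappa:S\to\ZZ$ continuous. Such a $g$ permutes the positions of each $y\in S$,
by $i\mapsto i+\kappa(\tau^iy)$. Let $U_g$ be the open invariant set of those
$y$ for which this permutation is not the identity.

Let $F\subseteq\ZZ$ be finite, and let $C$ be a clopen set whose translates
$\tau^iC$, $i\in F$, are disjoint. For $\rho\in\Alt(F)$, let $\theta_C(\rho)$
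send $\tau^iy$ to $\tau^{\rho(i)}y$ for $y\in C$ and $i\in F$, and fix all other
points. Then $\theta_C$ is a homomorphism. If $C$ is partitioned into clopen
pieces, $\theta_C(\rho)$ is the product of the corresponding elements.

For an open invariant set $U$, let $A(U)$ be the group generated by all
$\theta_C(\rho)$ with $C\subseteq U$. Our group is $G=A(S)$, the alternating
full group of $S$. Nekrashevych \cite[Theorem 1.2]{Nek} proved that this group
is finitely generated for every expansive action on a Cantor set whose orbits
are all infinite. This applies to $S$.

\smallskip
\emph{Claim 1. If $N$ is normal in $G$ and $U=\bigcup_{g\in N}U_g$, then
$A(U)\subseteq N$.}

By compactness, it suffices to show the following. For $y\in U$ and finite $F$,
we have $\theta_C(\Alt(F))\subseteq N$ for every clopen $C$ contained in a small
enough neighbourhood of $y$.

Take $g\in N$ whose permutation $\gamma$ of the positions of $y$ moves some $m$.
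Choose a $3$-cycle $\rho$ whose support contains $m$ but not $\gamma(m)$. Then
$[\gamma,\rho]=\gamma\rho\gamma^{-1}\rho^{-1}\ne1$. Enlarge $F$ so that
$|F|\ge5$ and $F$ contains the supports of $\rho$ and $\gamma\rho\gamma^{-1}$.
For $C$ in a small neighbourhood of $y$, the translates $\tau^iC$, $i\in F$, are
disjoint, and $g\tau^i=\tau^{\gamma(i)}$ on $C$ for all $i\in F$. Hence
\[
\theta_C([\gamma,\rho])=[g,\theta_C(\rho)]\in N .
\]
So $\theta_C^{-1}(N)$ is a nontrivial normal subgroup of the simple group
$\Alt(F)$, and the claim follows.

\smallskip
\emph{Claim 2. Every $g\in G$ belongs to $A(U_g)$.}

We may assume $U_g\ne S$. Choose $r$ such that $|\kappa|\le r$ and $\kappa(y)$
depends only on $y_{[-r,r]}$, and choose $n$ with $\ell_n>2r$. The word
$w^n_pw^n_p$ occurs in every sequence of $S$, and in particular in one of which
no position is moved. Therefore, in every sequence of $S$, the $r$ positions on
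each side of a boundary between $(n+1)$-blocks are fixed.

It follows that $g$ permutes the positions inside each $(n+1)$-block, in a way
that depends only on that block. Each $(n+1)$-block occurs an even number of
times in an $(n+2)$-block $w$. So $g$ acts on the positions of $w$ by an even
permutation $\rho_w$. Thus $g=\prod_w\theta_{C_w}(\rho_w)$, where $w$ runs over
the $(n+2)$-blocks that occur in $S$, and $C_w$ is the set of sequences in which
$w$ starts at the origin. If $\rho_w\ne1$ then $C_w\subseteq U_g$. This proves
the claim.

\smallskip
By the two claims, every normal subgroup $N$ equals
$A(\bigcup_{g\in N}U_g)$. Conversely, let $U$ be open and invariant. The
pointwise stabilizer $N$ of $S\setminus U$ in $G$ is normal and contains $A(U)$,
so $\bigcup_{g\in N}U_g=U$. Hence $U\mapsto A(U)$ is an isomorphism from the
lattice of open invariant subsets of $S$ onto the lattice of normal subgroups of
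$G$. The semilattice of $G$ is therefore $K$.

It remains to examine the word problem. Each element of $G$ is described by a
local rule, which gives $\kappa(y)$ as a function of a finite window of $y$.
Fix local rules for the generators and their inverses. From a word in the
generators we can then compute a local rule for the element that it represents.
Two local rules describe the same element if and only if all the windows on
which they differ are forbidden in $S$. This condition is r.e.\ in $T$, so the
word problem of $G$ is r.e.\ in $T$.

Suppose that it is recursive in $T$. Let $w$ be an $n$-block with $n\ge1$. The
element $\theta_{C_w}((0\,1\,2))$ of $G$ is trivial exactly when $w$ is
forbidden. Using $T$, we can search for a word in the generators that represents
it, and then decide whether $w$ is forbidden. Applying this to the blocks
$w^{n+1}_a$ with $a\in B_n$, we decide whether $\nu(n)=0$. So $Z_\nu$ is
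recursive in $T$.\qed

\end{document}
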